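\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Diff}{\mathrm{Diff}^1(M)}

\begin{document}

\title{Robust wildness and robust coincidence of homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two $C^1$-generic properties of homoclinic classes hold on open
sets, with no assumption on homoclinic tangencies. First, if a homoclinic class
of a generic diffeomorphism contains saddles of two indices, then every nearby
continuation has dominated splittings of exactly the same indices. Hence a
generically wild class is wild on an open and dense set, unless its index set
is $\{1\}$ or $\{\dim M-1\}$. Second, two saddles that share a homoclinic class
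for a generic diffeomorphism share one for every $C^2$-diffeomorphism in a
$C^1$-neighborhood. In dimension three this holds for every
$C^1$-diffeomorphism in the neighborhood.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

\subsubsection{General notations}
Let $M$ be a closed Riemannian manifold of dimension $d\geq 3$. The words open,
dense, residual and perturbation always refer to the $C^1$-topology of $\Diff$,
even when the maps are smoother. Discs are $C^1$-embedded, and
$N_1\pitchfork N_2$ is the set of transverse intersection points of $N_1$
and $N_2$.

\subsubsection{Periodic points and their classes}
Let $P$ be a hyperbolic periodic point of $g$ with period $\pi$. We write
$W^s(P)$ and $W^u(P)$ for the invariant manifolds of its \emph{orbit}, and
$\ind(P)$ for the dimension of $W^u(P)$. The eigenvalues
$\lambda_1,\ldots,\lambda_d$ of $dg^\pi(P)$ are listed by non-increasing
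modulus, and $\chi_j=\pi^{-1}\log|\lambda_j|$. We say that $P$ has a
\emph{gap at} $k$ if $\chi_k>\chi_{k+1}$ or $k=d$. Continuations keep the
same letter.

The homoclinic class $H(P,g)$ is the closure of $W^s(P)\pitchfork W^u(P)$. It
lies in the chain recurrence class $C(P,g)$. Its index set $\ind(H(P,g))$
consists of the indices of its hyperbolic periodic points. We write $P\sim P'$
if $P$ and $P'$ are homoclinically related. This is an open condition, and it
implies $H(P,g)=H(P',g)$.

\subsubsection{Dominated splittings}
A $dg$-invariant splitting $E\oplus F$ over a compact invariant set is
\emph{dominated of index} $k$ if $\dim F=k$ and, for some $l$,
$\|dg^l v\|<\frac12\|dg^l w\|$ for all unit vectors $v\in E(x)$, $w\in F(x)$.
It is convenient to regard $\{0\}\oplus TM$ as the trivial dominated splitting,
of index $d$.

Suppose that the saddle $P$ has a continuation on an open set $\mathcal V$.
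Following \cite{S}, its class is \emph{wild} on $\mathcal V$ if $H(P,g)$ has no
non-trivial dominated splitting for any $g\in\mathcal V$. It is
\emph{generically wild} on $\mathcal V$ if this is true for $g$ in a residual
subset of $\mathcal V$.

\subsubsection{Bundles along invariant manifolds}
Suppose that $P$ has a gap at $k\geq \ind(P)$. For $k<d$ choose
$c\in(\chi_{k+1},\chi_k)$ and put
\begin{align*}
E_k(x)&=\{v \mid e^{-cn}\|dg^nv\|\to0 \text{ as } n\to+\infty\}, & x&\in W^s(P),\\
F_k(x)&=\{v \mid e^{cn}\|dg^{-n}v\|\to0 \text{ as } n\to+\infty\}, & x&\in W^u(P).
\end{align*}
Put also $E_d=\{0\}$ and $F_d=TM$. These bundles have dimensions $d-k$ and $k$.
On compact parts of the manifolds they are continuous in $x$ and in $g$. We have
$E_k\subset TW^s(P)$ and $F_k\supset TW^u(P)$, with equality for $k=\ind(P)$.
For $k>\ind(P)$, the bundle $E_k$ is tangent to a strong stable foliation of
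$W^s(P)$. If $x$ lies in a compact invariant set with a dominated splitting
$E\oplus F$ of index $k$, then $P$ has a gap at $k$, and $E(x)=E_k(x)$,
respectively $F(x)=F_k(x)$.

The next lemma is the usual inclination lemma combined with the invariant cone
field given by the gap.

\begin{lem}\label{incl}
Let $P$ have index $u$ and a gap at $k\geq u$. Let $\Delta$ be a $u$-disc
transverse to $W^s(P)$ at $y$. Let $\Pi$ be a continuous field of $k$-planes
along $\Delta$ with $\Pi(y)\oplus E_k(y)=T_yM$. For every compact $u$-disc
$D\subset W^u(P)$ there are $n_j\to\infty$ and discs $\Delta_j\subset\Delta$,
converging to the point $y$, such that $g^{n_j}(\Delta_j)\to D$ in the
$C^1$-topology and $dg^{n_j}\Pi\to F_k$ uniformly on these discs.

Symmetrically, backward iterates of a $(d-u)$-disc transverse to $W^u(P)$
accumulate on compact discs of $W^s(P)$. They carry a field of $(d-k)$-planes
complementary to $F_k$ to fields converging to $E_k$.
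\end{lem}

\subsection{Background}
For $C^1$-generic diffeomorphisms, homoclinic classes behave much like basic
sets. They are equal or disjoint \cite{CMP}, they are chain recurrence classes
\cite{BC}, and their index sets are intervals \cite{ABCDW}. A class without
dominated splitting is accumulated by sinks or sources \cite{BDP}. These results
concern residual sets. They give no information about a given nearby map, and a
residual set need not contain any $C^2$-diffeomorphism. One would like to know
which of them hold on open and dense sets.

Not all of them do. Bonatti, Crovisier, Gourmelon and Potrie \cite{BCGP} found
an open set in which $H(P,g)\neq C(P,g)$ for a dense set of $g$. So robust
properties of the chain recurrence class do not automatically pass to the
homoclinic class. Two basic problems of this type have remained open.

The first concerns domination. In \cite{S}, Shinohara constructed a generically
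wild class with index set $\{2,3\}$ in dimension four. He asked whether
generically wild classes are wild, and whether his example is. Bonatti,
Crovisier, D\'iaz and Gourmelon \cite[Theorem 5]{BCDG} showed that the lack of
domination of index $k$ on $H(P,g)$ can be made robust when $k\neq\ind(P)$. They
left $k=\ind(P)$ open as the hardest case. For classes with two indices they
treated it for the chain recurrence class \cite[Corollary 6]{BCDG}. Bonatti and
D\'iaz \cite{BD2} obtained robust tangencies in the same setting, but a tangency
point need not belong to the homoclinic class. We settle the remaining case for
all classes with two indices.

\begin{thm}\label{A}
There is a residual set $\mathcal R\subset\Diff$ with the following property.
Let $f\in\mathcal R$, and let $P$ be a periodic point such that $\ind(H(P,f))$
has at least two elements. Then, for every $g$ in a neighborhood of $f$, the
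classes $H(P,g)$ and $H(P,f)$ have dominated splittings of exactly the same
indices.
\end{thm}

\begin{cor}\label{wild}
Let the class of $P$ be generically wild on $\mathcal V$. Suppose that, for
generic $g\in\mathcal V$, its index set is neither $\{1\}$ nor $\{d-1\}$. Then
it is wild on an open and dense subset of $\mathcal V$. In particular this holds
for the example of \cite{S}.
\end{cor}

The second problem is whether saddles of different indices have the same
homoclinic class robustly. Bonatti, D\'iaz, Pujals and Rocha \cite{BDPR} proved
this for robustly transitive sets \emph{without homoclinic tangencies}, using
the blenders of \cite{BD1}. In that setting domination makes the relevant
intersections transverse. We remove both the isolation and the hypothesis on
tangencies, so the result applies to wild classes too.

\begin{thm}\label{B}
The set $\mathcal R$ can be chosen with the following property. Let
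$f\in\mathcal R$ and let $P$, $Q$ be periodic points of $f$. There is a
$C^1$-neighborhood $\mathcal U$ of $f$ on which one of the following holds.
\begin{enumerate}
\item $H(P,g)\cap H(Q,g)=\emptyset$ for every $g\in\mathcal U$.
\item $H(P,g)=H(Q,g)$ for every $C^2$-diffeomorphism $g\in\mathcal U$.
\end{enumerate}
In the second case the equality holds for every $g\in\mathcal U$ if $d=3$. The
same is true, in any dimension, if all bundles of the finest dominated splitting
of $H(P,f)$ have dimension at most two.
\end{thm}

Taking one saddle $Q$ of each index gives the following.

\begin{cor}
Let $f\in\mathcal R$ and let $P$ be a periodic point. For every
$C^2$-diffeomorphism $g$ that is $C^1$-close to $f$ and every
$k\in\ind(H(P,f))$, the hyperbolic periodic points of index $k$ are dense in
$H(P,g)$.
\end{cor}

Here is the idea of the proofs. Let $R$ and $Q$ have indices $u$ and $u+1$, so
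that $W^u(Q)$ meets $W^s(R)$ along curves. A blender ensures that a point of
such a curve belongs to $H(Q,g)$ whenever the curve is transverse there to the
strong stable foliation of $W^s(R)$. One folded curve then prevents domination
on $H(Q,g)$. To get $H(R,g)\subset H(Q,g)$, we must find such transverse points
near \emph{every} homoclinic point of $R$, although the derivative along the
homoclinic orbit is beyond our control. We do this by showing that the
directions of the curves span the whole non-dominated part of the stable space.
Directions at different points are compared by linear holonomies, and the span
is enlarged one dimension at a time by saddles with non-real eigenvalues. Folds
were used to produce robust tangencies in \cite{BD2}. The holonomies are those
of fiber-bunched cocycles \cite{BGV}.

Let us state the limits of the results. Corollary \ref{wild} answers the
question of \cite{S} on an open and dense subset of $\mathcal V$, and not at
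every point of $\mathcal V$. It does not cover the index sets $\{1\}$ and
$\{d-1\}$, which are conjectured not to occur for generically wild classes
\cite[Conjecture $2'$]{BCDG}. The neighborhood in Theorem \ref{B} involves no
bound on second derivatives, but the holonomies require some H\"older
regularity. We do not know the answer to the following.

\begin{flushleft}
{\bf Question.}\, In the second case of Theorem \ref{B}, does equality hold for
all $C^1$-diffeomorphisms near $f$, in every dimension?
\end{flushleft}

Section 2 lists conditions that imply the conclusions of the theorems and
reduces the theorems to Proposition \ref{construct}. Section 3 proves that
proposition by a sequence of perturbations.

\section{Sufficient conditions for the theorems}

\subsection{The conditions}
Let $R$ and $Q$ be saddles of $g$ with indices $u$ and $u+1$, and suppose that
$R$ has a gap at $u+1$. A \emph{contact} is a point
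$y\in W^u(Q)\pitchfork W^s(R)$. Its \emph{direction} is the line
\[
\ell(y)=T_yW^u(Q)\cap T_yW^s(R).
\]
The contact is \emph{regular} if $\ell(y)\not\subset E_{u+1}(y)$. Equivalently,
$T_yW^u(Q)\oplus E_{u+1}(y)=T_yM$.

A \emph{fold} is a compact $C^1$-arc $\gamma$ of contacts along which
$\xi(\gamma')$ takes both signs. Here $\xi$ is a continuous $1$-form on $W^s(R)$,
defined near $\gamma$, whose kernel is $E_{u+1}$.

Let $1\leq b\leq d-u$. We consider the following conditions.
\begin{enumerate}
\def\labelenumi{($C$\theenumi)}
\item $C(R,g)=C(Q,g)$, and this set has a dominated splitting of index $u+b$.
\item Let $\Delta$ be a $(u+1)$-disc with an interior point $y\in W^s(R)$ such
that $T_y\Delta\oplus E_{u+1}(y)=T_yM$. Then $y$ is a limit of points of
$\Delta\pitchfork W^s(Q)$.
\item There is a regular contact.
\item There is a fold.
\item There are saddles $R_0=R,R_1,\ldots,R_{b-1}$ on distinct orbits, all
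homoclinically related to $R$, a common multiple $\tau$ of their periods, and
constants $\Lambda>a>0$ with $\|dg^{\pm1}\|<e^\Lambda$, as follows.
\begin{enumerate}
\item Each $R_i$ satisfies
\[
\chi_u>a,\qquad \chi_{u+1}<-a,\qquad
\chi_{u+1}-\chi_{u+b}<\frac{a^2}{20\Lambda},
\]
and $\chi_{u+b}-\chi_{u+b+1}>a$ if $u+b<d$.
\item For $i\geq1$, the saddle $R_i$ has gaps at $u+i-1$ and $u+i+1$. The
eigenvalues of $dg^\tau(R_i)$ in positions $u+i$ and $u+i+1$ are not real.
\item For $i\geq1$ there is $x_i\in W^u(R_{i-1})\pitchfork W^s(R_i)$ with
\[
F_{u+i}(x_i)+E_{u+i-1}(x_i)=T_{x_i}M,\qquad
F_{u+i}(x_i)\cap E_{u+i+1}(x_i)=\{0\}.
\]
\end{enumerate}
\end{enumerate}
Conditions ($C$3), ($C$4) and ($C$5) are open. Applying ($C$2) to discs in
$W^u(Q)$ gives
\begin{equation}\label{reg}
\text{every regular contact belongs to } H(Q,g).
\end{equation}

\subsection{Consequences for $C^1$-diffeomorphisms}

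\begin{prop}\label{nodom}
Under $(C2)$ and $(C4)$, the class $H(Q,g)$ has no dominated splitting of
index $u+1$.
\end{prop}

\begin{proof}
The function $\xi(\gamma')$ is continuous and changes sign on the fold. So the
fold contains a non-regular contact $y$ that is a limit of regular ones. By
\eqref{reg}, $y\in H(Q,g)$. A dominated splitting $E\oplus F$ of index $u+1$
would have $F(y)=T_yW^u(Q)$ and $E(y)=E_{u+1}(y)$. Both spaces contain
$\ell(y)$, which is absurd.
\end{proof}

\begin{prop}\label{low}
Assume $(C1)$--$(C3)$. If $b=1$, or if $b=2$ and $(C4)$ holds, then
$H(R,g)\subset H(Q,g)$.
\end{prop}

\begin{proof}
Let $x\in W^u(R)\pitchfork W^s(R)$ be non-periodic, and let $\Sigma\subset W^s(R)$
be a small $(d-u)$-disc around $x$. By \eqref{reg} it suffices to find a regular
contact in $\Sigma$. Since the class is closed and $R$ is the limit of the orbit
of any regular contact, this also takes care of the orbit of $R$.

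Suppose first that $E_{u+1}(x)\oplus F_{u+1}(x)=T_xM$. By ($C$1) this is always
the case when $b=1$. By Lemma \ref{incl}, backward iterates of $\Sigma$, with
their bundles $E_{u+1}$, accumulate on a disc of $W^s(R)$ around the regular
contact given by ($C$3). They therefore contain regular contacts, and so does
$\Sigma$.

Otherwise $b=2$, and the line $e=F_{u+1}(x)\cap T_x\Sigma$ lies in
$E_{u+1}(x)$. It does not lie in $E_{u+2}(x)$, by ($C$1). Choose a continuous
field $\Pi$ of hyperplanes of $T\Sigma$ such that $\Pi(x)$ contains
$E_{u+2}(x)$ but not $e$. Then
\begin{equation}\label{hyper}
\Pi(x)\oplus F_{u+1}(x)=T_xM,\qquad \Pi(x)\cap E_{u+1}(x)=E_{u+2}(x).
\end{equation}
By Lemma \ref{incl}, there are backward iterates $\Sigma_j$ of subdiscs of
$\Sigma$ that converge to a disc of $W^s(R)$ around the fold $\gamma$. The
transported fields $\Pi_j$ converge to $E_{u+1}$. By transversality, $\Sigma_j$
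contains an arc of contacts $\gamma_j$ converging to $\gamma$ in the
$C^1$-topology. Since $\xi(\gamma')$ changes sign, $\gamma_j$ is tangent to
$\Pi_j$ at some point when $j$ is large.

Iterating forward, we get contacts $y_j\in\Sigma$ with $y_j\to x$ and
$\ell(y_j)\subset\Pi(y_j)$. If none of them is regular, then by \eqref{hyper}
the angle between $\ell(y_j)$ and $E_{u+2}(y_j)$ tends to zero. (If $u+2=d$,
then \eqref{hyper} is already a contradiction.) However, all contacts lie in
$C(Q,g)$, and their directions lie in the bundle $F$ of the splitting in
($C$1). The angle between $F$ and $E=E_{u+2}$ is bounded below. So some $y_j$
is regular.
\end{proof}

\subsection{Consequences for $C^2$-diffeomorphisms}

\begin{prop}\label{smooth}
If $g$ is $C^2$ and satisfies $(C1)$--$(C3)$ and $(C5)$, then
$H(R,g)\subset H(Q,g)$.
\end{prop}

We work with $G=g^\tau$. In this subsection $S$ and $S'$ denote points of the
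orbits of the $R_i$, and $W^s(S)$, $W^u(S)$ are the manifolds of these fixed
points of $G$. The notation $W^u(Q)$ keeps its meaning. A \emph{contact at} $S$
is a point of $W^u(Q)\pitchfork W^s(S)$.

Passing to $G$ multiplies $a$, $\Lambda$ and the exponents by $\tau$, and
preserves ($C$5)(a). We keep the same letters and put
\[
\kappa=\frac{a}{4\Lambda},\qquad
\delta=\frac{a^2}{20\Lambda}=\frac{\kappa a}{5}.
\]
Constants $C$ and the symbol $O(\cdot)$ may depend on $g$ and on the finitely
many orbits under consideration, but never on the time $n$.

Let $x\in W^u(S)\pitchfork W^s(S')$. The closure $X$ of its $G$-orbit is a
hyperbolic set. By ($C$1) it also has a dominated splitting of index $u+b$. By
($C$5)(a) both splittings are dominated at the rate $Ce^{-an}$. Let $X^+$ be the
set of points whose forward orbits stay in a small compact neighborhood of $X$.
The bundles $E_u$ and $E_{u+b}$ extend to $X^+$, and they are $\kappa$-H\"older
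there.

We recall the standard reason for this exponent. For nearby $z,z'\in X^+$ we
have $\|dG^n(z)-dG^n(z')\|\leq Ce^{2\Lambda n}d(z,z')$ in charts, and every
singular value of $dG^n$ is at least $e^{-\Lambda n}$. Domination then bounds
the distance between the fibers at $z$ and $z'$ by
$C(e^{-an}+e^{3\Lambda n}d(z,z'))$. One chooses $n$ with $e^{-4\Lambda n}$
comparable to $d(z,z')$.

Let $N=E_u/E_{u+b}$, a bundle of dimension $b$, and let $L$ be the cocycle
induced on it by $dG$. We represent $N$ by the orthogonal complement of
$E_{u+b}$ in $E_u$. Near $S$ we identify its fibers with $N(S)$ by orthogonal
projection in a fixed chart. Then $L(z)$ is a $\kappa$-H\"older family of
matrices, and $A=L(S)$ satisfies
\begin{equation}\label{bunch}
\|A^n\|\,\|A^{-n}\|\leq Ce^{\delta n}.
\end{equation}
If $S$ has a gap at $u+i$, we write $N(S)=N^{\leq i}(S)\oplus N^{>i}(S)$, where
the first summand corresponds to the $i$ largest eigenvalues of $A$.

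For $y\in W^s(S)$ and for $x$ as above, define the holonomies
\begin{align*}
h_y&=\lim_{n\to\infty}A^{-n}L^n(y):N(y)\to N(S),\\
k_x&=\lim_{n\to\infty}L^n(G^{-n}x)A^{-n}:N(S)\to N(x).
\end{align*}
Up to finitely many factors, these are the infinite products of the matrices
\begin{equation}\label{factors}
A^{-j-1}L(G^jy)A^{j}\quad(j\geq0),\qquad
A^{j-1}L(G^{-j}x)A^{-j}\quad(j\geq1).
\end{equation}
By \eqref{bunch}, the $j$-th factor is within $Ce^{(\delta-\kappa a)j}$ of the
identity. So the limits exist and are invertible. Comparing the factors for two
points, whose distance is contracted by $Ce^{-aj}$, shows that $h_y$ is
$\kappa$-H\"older along compact parts of $W^s(S)$.

The identities $h_{Gy}L(y)=Ah_y$ and $L(x)k_x=k_{Gx}A$ show that holonomies
preserve exponential growth rates. Write $[\,\cdot\,]$ for the projection
$E_u\to N$. If $S$ has a gap at $u+i$, counting dimensions gives
\begin{equation}\label{flags}
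h_y[E_{u+i}(y)]=N^{>i}(S),\qquad
k_xN^{\leq i}(S)=[F_{u+i}(x)\cap E_u(x)].
\end{equation}
For the second equality, note that $F_{u+i}(x)\cap E_u(x)$ has dimension $i$,
and that it meets $E_{u+b}(x)$ trivially by ($C$1).

Finally, let $V(S)\subset N(S)$ be the linear span of the lines $h_y[\ell(y)]$,
where $y$ runs over all contacts at $S$. This space is $A$-invariant. The next
lemma transports it from one saddle to another.

\begin{lem}\label{transport}
Let $x\in W^u(S)\pitchfork W^s(S')$. Suppose that $S$ has a gap at $u+i$, where
$1\leq i\leq b$, and that $V(S)\supset N^{\leq i}(S)$. Let $\Sigma$ be any
neighborhood of $x$ in $W^s(S')$. Then the span of the lines $h_z[\ell(z)]$,
over the contacts $z\in\Sigma$, contains the $i$-plane
\[
h_x[F_{u+i}(x)\cap E_u(x)].
\]
\end{lem}

\begin{proof}
The statement is invariant under iteration, so we may assume that the backward
orbit of $x$ stays close to $S$. We may also take $\Sigma$ to be a small disc.

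Let $y$ be a contact at $S$ whose forward orbit stays close to $S$, and let $v$
span $\ell(y)$. Choose a $u$-disc $\Delta\subset W^u(Q)$ through $y$, transverse
to $W^s(S)$. For large $n$ the inclination lemma gives $y^n\in\Delta$ such that
$x^n=G^n(y^n)$ is a point of $G^n(\Delta)\pitchfork\Sigma$ and
\begin{equation}\label{shadow}
d(G^jy^n,G^jy)\leq Ce^{-a(n-j)},\qquad
d(G^jy^n,G^{j-n}x)\leq Ce^{-aj}
\end{equation}
for $0\leq j\leq n$. The point $x^n$ is a contact at $S'$, and $y^n\in X^+$.
The direction $\ell(x^n)$ is the image under $dG^n$ of
$T_{y^n}W^u(Q)\cap E_u(y^n)$. This line is spanned by a vector $v^n$ with
$v^n\to v$.

Put $m=\lfloor n/2\rfloor$ and write $L^n(y^n)=K_nA^nJ_n$, where
\[
J_n=A^{-m}L^m(y^n),\qquad K_n=L^{n-m}(G^my^n)A^{-(n-m)}.
\]
Expand $J_n$ and $K_n$ as products of the form \eqref{factors}. By
\eqref{bunch} and \eqref{shadow}, their $j$-th factors differ from those of
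$h_y$ and $k_x$ by at most $Ce^{\delta j}e^{-\kappa a(n-j)}$, for
$j\leq n/2+1$. The sum of these errors is $O(e^{(\delta-\kappa a)n/2})$, and so
are the tails of the infinite products. Since $\kappa a=5\delta$,
\[
J_n=h_y+O(e^{-2\delta n}),\qquad K_n=k_x+O(e^{-2\delta n}).
\]
Moreover $h_{x^n}=h_x+O(e^{-\kappa an})$. With $\Psi=h_xk_x$ we obtain
\begin{equation}\label{key}
h_{x^n}[dG^nv^n]=\bigl(\Psi+O(e^{-2\delta n})\bigr)A^nw^n,
\qquad w^n\to h_y[v].
\end{equation}

By hypothesis, there are contacts $y_1,\ldots,y_i$ at $S$ whose vectors
$h_{y_p}[v_p]$ are linearly independent modulo $N^{>i}(S)$. After iterating all
of them equally many times, we can apply \eqref{key} to each. The vectors
$w_1^n,\ldots,w_i^n$ are uniformly independent modulo $N^{>i}(S)$. So the image
of their span under $A^n$ converges to $N^{\leq i}(S)$. For every unit vector
$(c_p)\in\mathbb R^i$, \eqref{bunch} gives
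\[
\Bigl\|\sum_p c_pA^nw_p^n\Bigr\|\geq C^{-1}e^{-\delta n}\|A^n\|.
\]
The error terms in \eqref{key} are at most $Ce^{-2\delta n}\|A^n\|$, so they are
negligible in comparison. Hence the $i$ vectors on the left of \eqref{key} span
an $i$-plane converging to $\Psi N^{\leq i}(S)$.

The span in the statement is a closed subspace that contains these planes for
all large $n$. It therefore contains their limit, which is the required plane
by \eqref{flags}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Replacing points by their $g$-iterates, we may assume that the regular contact
lies in the stable manifold of the $G$-fixed point $R_0$. Likewise we may assume
that each $x_i$ joins the $G$-fixed points $R_{i-1}$ and $R_i$. We prove by
induction that
\[
V(R_i)\supset N^{\leq i+1}(R_i),\qquad 0\leq i\leq b-1 .
\]
By \eqref{flags} and ($C$3), $V(R_0)$ is not contained in $N^{>1}(R_0)$. Being
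invariant, it contains the eigenline $N^{\leq1}(R_0)$.

Assume the inclusion for $i-1$. By Lemma \ref{transport}, $V(R_i)$ contains the
$i$-plane $\Pi=h_{x_i}[F_{u+i}(x_i)\cap E_u(x_i)]$. By \eqref{flags} and
($C$5)(c),
\[
\Pi+N^{>i-1}(R_i)=N(R_i),\qquad \Pi\cap N^{>i+1}(R_i)=\{0\}.
\]
Write $N(R_i)=N^{\leq i-1}\oplus Z\oplus N^{>i+1}$, where $Z$ is the plane of
the non-real pair. The three summands have disjoint spectra, so the invariant
space $V(R_i)$ is the sum of its intersections with them. The first equality
shows that $V(R_i)\supset N^{\leq i-1}$. The second shows that
$V(R_i)\cap(N^{\leq i-1}\oplus Z)$ has dimension at least $i$. Thus $V(R_i)$
meets $Z$ non-trivially. As $Z$ contains no invariant line, $Z\subset V(R_i)$.
This completes the induction, and gives $V(R_{b-1})=N(R_{b-1})$.

Now let $x$ be a transverse heteroclinic point from the orbit of $R_{b-1}$ to
the orbit of $R$. Such points are dense in $H(R,g)$. After iterating, we have
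$x\in W^u(R_{b-1})\pitchfork W^s(S')$ for some $S'$ in the orbit of $R$. By
Lemma \ref{transport} with $i=b$, the contacts in any neighborhood of $x$ span
$N(S')$. One of them has $h_z[\ell(z)]\not\subset N^{>1}(S')$, and is regular by
\eqref{flags}. Hence $x\in H(Q,g)$ by \eqref{reg}.
\end{proof}

\subsection{Proof of the theorems}
We shall use the following form of Baire's argument.

\begin{rem}\label{baire}
\rm Consider a property of a diffeomorphism and of one or two hyperbolic
periodic points. Locally, follow their continuations and take the interior
$\mathcal O$ of the set where the property holds. The boundary of $\mathcal O$
is nowhere dense, and countably many such local families cover all cases. So
the following is true for generic $f$: if every neighborhood of $f$ contains a
non-empty open set on which the property holds, then the property holds on a
whole neighborhood of $f$.
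\end{rem}

\begin{lem}[\cite{BC,ABCDW}]\label{generic}
There is a residual set $\mathcal R_0$, invariant under $f\mapsto f^{-1}$, such
that the periodic points $P,Q$ of any $f\in\mathcal R_0$ are hyperbolic and
satisfy the following.
\begin{enumerate}
\def\labelenumi{$(G\theenumi)$}
\item $H(P,f)=C(P,f)$.
\item For $g$ near $f$, the classes $C(P,g)$ and $C(Q,g)$ are always equal or
always disjoint. The indices of the dominated splittings of $C(P,g)$ do not
depend on $g$.
\item $\ind(H(P,f))$ is an interval, and periodic points of $H(P,f)$ with the
same index are homoclinically related.
\item If $H(P,f)$ is not a single orbit, then $P$ is homoclinically related to a
saddle whose eigenvalues have pairwise distinct moduli.
\end{enumerate}
\end{lem}

Property ($G$2) follows from Remark \ref{baire}. Indeed, $Q\in C(P,g)$ is a
closed condition on $g$, and a dominated splitting of given index on $C(P,g)$
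is an open condition.

The following proposition is proved in Section 3.

\begin{prop}\label{construct}
Let $f\in\mathcal R_0$. Let $P$ and $Q$ be saddles of indices $u$ and $u+1$ in
the same homoclinic class. Let $b\geq1$ be minimal such that this class has a
dominated splitting of index $u+b$. Then every neighborhood of $f$ contains a
non-empty open set on which there is a saddle $R\sim P$, with a gap at $u+1$,
such that $(C1)$--$(C3)$ hold, $(C4)$ holds if $b\geq2$, and $(C5)$ holds if
$b\geq3$.
\end{prop}

We take for $\mathcal R\subset\mathcal R_0$ a residual set, invariant under
inversion, on which Remark \ref{baire} applies to the properties used below.

\begin{proof}[Proof of Theorem \ref{A}]
By ($G$1) and ($G$2), each dominated splitting of $H(P,f)$ persists on $C(P,g)$,
hence on $H(P,g)$. Conversely, suppose that $H(P,f)$ has no dominated splitting
of index $k$. By Remark \ref{baire}, it suffices to find open sets arbitrarily
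close to $f$ on which $H(P,g)$ has none.

For $k\neq\ind(P)$, \cite[Theorem 5]{BCDG} gives an arbitrarily small
perturbation with a saddle, homoclinically related to $P$, whose eigenvalues
$\lambda_k$, $\lambda_{k+1}$ form a non-real conjugate pair of isolated modulus.
This open condition excludes domination of index $k$.

Let $k=\ind(P)$. By ($G$3), the class contains a saddle of index $k-1$ or $k+1$.
Passing to $f^{-1}$ if needed, we assume the former. Apply Proposition
\ref{construct} with $u=k-1$ and with $P$ in the role of $Q$. Then $b\geq2$, and
Proposition \ref{nodom} applies on the open sets obtained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wild}]
Take a generic $f\in\mathcal V\cap\mathcal R$. We claim that $H(P,f)$ contains
two indices. If $\ind(P)\in\{1,d-1\}$, this is the hypothesis. Otherwise
\cite[Corollary 2]{BCDG} applies, since the class has no dominated splitting.
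It gives arbitrarily small perturbations with a robust heterodimensional cycle
between a transitive hyperbolic set containing $P$ and one containing a saddle
of another index. By Remark \ref{baire} and ($G$1), the claim follows. By
Theorem \ref{A}, the class is wild on a neighborhood of $f$. The union of these
neighborhoods is open and dense in $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $H(P,f)\neq H(Q,f)$, the first case holds by ($G$1) and ($G$2). Suppose that
the classes are equal. By ($G$3), it is enough to treat
$\ind(Q)=\ind(P)+1$. It is also enough to prove $H(P,g)\subset H(Q,g)$, since
the other inclusion is the same statement for the inverse maps.

On the open sets of Proposition \ref{construct} we have $H(P,g)=H(R,g)$. If
$b\leq2$, Proposition \ref{low} gives the inclusion for every $g$ in these sets.
If $b\geq3$, Proposition \ref{smooth} gives it for every $g$ of class $C^2$.
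Remark \ref{baire} extends the conclusion to a neighborhood of $f$. When
$b\geq3$, it is applied to the property ``$g$ is not $C^2$, or
$H(P,g)\subset H(Q,g)$''.

If $d=3$, or if the bundles of the finest dominated splitting have dimension at
most two, then $b\leq2$ for every pair of consecutive indices, both for $f$ and
for $f^{-1}$. This proves the last assertions.
\end{proof}

\section{Construction of the perturbations}

\subsection{Notations and sketch of the proof}
Let $f$, $P$, $Q$, $u$ and $b$ be as in Proposition \ref{construct}. We work in
an arbitrarily small neighborhood of $f$ given by ($G$2). In it, $P$ and $Q$
stay in one chain recurrence class and the number $b$ is constant. So ($C$1)
holds for every $R\sim P$.

We obtain the other conditions one after another. Each step starts with a map
of $\mathcal R_0$ in the open set built so far, again called $f$, and produces a
smaller non-empty open set. Conditions already obtained are therefore kept.

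We repeatedly use the following local perturbation. Let $x$ be a non-periodic
point lying on the unstable manifold of one saddle and on the stable manifold
of another, possibly the same. Let $\varphi$ be a diffeomorphism supported in a
sufficiently small ball around $x$, and replace $f$ by $\varphi\circ f$. The
piece of unstable manifold through $x$, with its bundles $F_k$, is then moved by
$\varphi$. The piece of stable manifold, with its bundles $E_k$, is unchanged.
This is because the backward orbit of the first piece and the forward orbit of
the second do not return to the ball. Any linear map close to the identity is
the derivative $d\varphi(x)$ of such a $\varphi$, fixing $x$ and $C^1$-close to
the identity, however small the ball is. In particular, the spaces $F_k(x)$ can
be put in general position with respect to the spaces $E_l(x)$.

\subsection{Construction of the saddles $R_i$}
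If $b\leq2$, we take $R$ from ($G$4). For $b\geq3$ we use three results on
periodic orbits.
\begin{enumerate}
\def\labelenumi{($P$\theenumi)}
\item Let hyperbolic periodic orbits of index $u$, with periods tending to
infinity, converge in the Hausdorff topology to a set without dominated
splitting of indices $u+1,\ldots,u+b-1$. Then, along orbits far in the sequence,
there are arbitrarily short paths of hyperbolic cocycles, starting at $df$, that
replace $\chi_{u+1},\ldots,\chi_{u+b}$ by their mean and keep the other
exponents. This is a case of the isotopic form of \cite[Theorem 2]{BB}, proved
in Section 4 there.
\item If the period is large, a short path of cocycles with constant exponents
makes all eigenvalues real \cite[Section 4]{BB}.
\item The endpoint of a short path of hyperbolic cocycles starting at $df$ is
realized by a small perturbation supported arbitrarily close to the orbit. The
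perturbation preserves the orbit and a prescribed homoclinic relation with
another saddle \cite{G2}; see also \cite[Section 3]{BCDG}.
\end{enumerate}

\begin{lem}\label{saddles}
If $b\geq3$, an arbitrarily small perturbation of $f$ satisfies $(C5)$ with a
saddle $R\sim P$ that has a gap at $u+1$.
\end{lem}

\begin{proof}
The class $H(P,f)$ is non-trivial, so it is the Hausdorff limit of periodic
orbits homoclinically related to $P$, with periods tending to infinity. Take
$b$ distinct orbits far in such a sequence, and fix transverse heteroclinic
orbits joining each of them to $P$ in both directions. Apply ($P$1)--($P$3) to
each of the $b$ orbits, with disjoint supports that avoid the heteroclinic
orbits chosen for the others. We obtain saddles $R_0,\ldots,R_{b-1}\sim P$. For
each of them, $\lambda_{u+1},\ldots,\lambda_{u+b}$ are real and have the same
modulus. Each has a gap at $u+b$, by ($C$1). So ($C$5)(a) holds for suitable
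$a$ and $\Lambda$. Fix a common multiple $\tau$ of the periods.

The remaining changes can be arbitrarily small. They preserve ($C$5)(a) and the
homoclinic relations. By Franks' lemma, we can make any sufficiently small
change to the return matrix of $R_i$ on the sum of the generalized eigenspaces
of $\lambda_{u+1},\ldots,\lambda_{u+b}$. Put this matrix in triangular form. For
$R_0$, we make the moduli of the diagonal entries distinct.

Let $i\geq1$. Since $b\geq3$, two of the eigenvalues are equal, say to
$\lambda$. We may assume that they form a diagonal block
$\left(\begin{smallmatrix}\lambda&c\\0&\lambda\end{smallmatrix}\right)$.
Replace it by
$\left(\begin{smallmatrix}\lambda&c'\\-\varepsilon c'&\lambda\end{smallmatrix}\right)$,
where $c'\neq0$ is close to $c$ and $\varepsilon>0$ is small. The new
eigenvalues are non-real and close to $\lambda$, so their powers of order at
most $\tau$ are non-real. Adjust the other $b-2$ diagonal entries so that $i-1$
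of them have larger modulus than this pair and the rest have smaller modulus.
This gives ($C$5)(b).

Finally choose $x_i\in W^u(R_{i-1})\pitchfork W^s(R_i)$. The dimensions of the
two pairs of spaces in ($C$5)(c) add up to $d+1$ and $d-1$. So ($C$5)(c) holds
in general position, which a local perturbation at $x_i$ achieves.
\end{proof}

\subsection{Construction of condition $(C2)$}
We use the dynamical blenders and flip-flop configurations of Bochi, Bonatti
and D\'iaz. The part of their result that we need is the following.

\begin{lem}[{\cite[Sections 3--5]{BBD}}]\label{blender}
Suppose that saddles of indices $u$ and $u+1$ lie in the same chain recurrence
class throughout an open set of diffeomorphisms. For $f$ in an open and dense
subset, this class contains a saddle $P'$ of index $u$ and a transitive
hyperbolic set $\Gamma$ of index $u+1$ as follows. The set $\Gamma$ is the
maximal invariant set of a compact neighborhood $U$, and there is a $C^1$-open
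family $\mathcal D$ of $u$-discs in the interior of $U$ such that:
\begin{enumerate}
\def\labelenumi{$(B\theenumi)$}
\item for every $g$ near $f$, the image under $g$ of each disc of $\mathcal D$
contains a disc of $\mathcal D$;
\item the discs are tangent to a strong unstable cone field, whose vectors are
uniformly expanded along orbits in $U$;
\item $W^u(P')$ contains a disc of $\mathcal D$.
\end{enumerate}
\end{lem}

\begin{lem}\label{star}
Condition $(C2)$ holds on open sets arbitrarily close to $f$.
\end{lem}

\begin{proof}
We may assume that $f\in\mathcal R_0$ is as in Lemma \ref{blender}. By ($G$3),
$P'\sim R$, and a periodic point of $\Gamma$ is homoclinically related to $Q$.
By ($B$3) and the inclination lemma, $W^u(R)$ contains a disc
$D_0\in\mathcal D$. By ($B$1), there are discs $D_0\supset D_1\supset\cdots$
with $f^n(D_n)\in\mathcal D$. By ($B$2), they shrink to a point $z$.

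Let $K(g)$ be the compact set of points whose forward $g$-orbits stay in $U$.
It contains $z$ for $g=f$. Each $w\in K(g)$ lies on the stable manifold of a
point of the continuation of $\Gamma$. The tangent space $T(w,g)$ of that
manifold has dimension $d-u-1$ and is continuous in $(w,g)$. By ($B$2),
$T_zD_0\cap T(z,f)=\{0\}$.

We first arrange that
\begin{equation}\label{comp}
F_{u+1}(z)\oplus T(z,f)=T_zM.
\end{equation}
The orbit of $R$ is not contained in $U$, so some backward iterate $z'$ of $z$
lies outside $U$. Replace $f$ by $f\circ\varphi$, where $\varphi$ is supported
in a small ball around $z'$, disjoint from $U$, and fixes pointwise the piece of
$W^u(R)$ through $z'$. The dynamics on $U$ does not change, and the discs $D_n$
with $n$ large remain in $W^u(R)$. By the choice of $d\varphi(z')$, the plane
$F_{u+1}(z)$ can be moved to any nearby $(u+1)$-plane containing $T_zD_0$. As
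$T_zD_0\oplus T(z,f)$ is a hyperplane, a general choice gives \eqref{comp}.

Fix $n$ so large that $D_n$ is very close to $z$. For $g$ close to the new $f$,
let $D_n(g)\subset W^u(R)$ be a continuation of $D_n$. Let $D'$ be any disc
$C^1$-close to $D_n(g)$. Its first $n$ iterates lie in $U$, and
$g^n(D')\in\mathcal D$. By ($B$1), $D'$ contains a point $w\in K(g)$. By
\eqref{comp} and continuity, every plane at $w$ close to the field $F_{u+1}$
along $D_n(g)$ is complementary to $T(w,g)$.

Now let $\Delta$ and $y$ be as in ($C$2). The disc $\Delta$ contains a $u$-disc
transverse to $W^s(R)$ at $y$. Apply Lemma \ref{incl} to this $u$-disc, with
the plane field $T\Delta$ and the target $D_n(g)$. We find that
$g^{n_j}(\Delta)$ meets a stable manifold of $\Gamma$ transversely, at a point
whose preimage under $g^{n_j}$ tends to $y$. Since $W^s(Q)$ accumulates on every
stable manifold of $\Gamma$ in the $C^1$-topology, points of
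$g^{n_j}(\Delta)\pitchfork W^s(Q)$ accumulate on that point. Pulling back gives
($C$2).
\end{proof}

\subsection{Construction of regular contacts and folds}

\begin{lem}\label{contact}
An arbitrarily small perturbation of $f$ satisfies $(C3)$.
\end{lem}

\begin{proof}
The saddles $Q$ and $R$ lie in one homoclinic class, which is a transitive set.
Hayashi's connecting lemma \cite{H} gives an arbitrarily small perturbation with
a point $y\in W^u(Q)\cap W^s(R)$. A local perturbation at $y$ makes
$T_yW^u(Q)$ complementary to $E_{u+1}(y)$.
\end{proof}

\begin{lem}\label{fold}
If $b\geq2$ and $f$ satisfies $(C3)$, then an arbitrarily small perturbation of
$f$ satisfies $(C4)$.
\end{lem}

\begin{proof}
The class $H(Q,f)$ has no dominated splitting of index $\ind(Q)$. By
Gourmelon's theorem \cite{G1}, an arbitrarily small perturbation $g$ has a point
$t\in W^u(Q)\cap W^s(Q)$ at which the two tangent spaces share a line $\ell$.
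The map $g$ still has a regular contact $y$.

The leaf through $y$ of the strong stable foliation tangent to $E_{u+1}$ is
transverse to $W^u(Q)$ at $y$. By the inclination lemma, its backward iterates
contain discs $\Sigma_j$ converging in the $C^1$-topology to a disc of $W^s(Q)$
around $t$. Take $t_j\in\Sigma_j$ and lines
$\ell_j\subset T_{t_j}\Sigma_j=E_{u+1}(t_j)$ with $t_j\to t$ and
$\ell_j\to\ell$. Choose $(u+1)$-planes $\Pi_j\supset\ell_j$ that converge to
$T_tW^u(Q)$ and are transverse to $W^s(R)$ at $t_j$. This is possible because a
general $(u+1)$-plane containing $\ell_j$ is transverse to $W^s(R)$.

Fix a small closed ball $B$ around $t$ that meets the closures of the orbits of
$t$ and $y$ only at $t$. The forward orbit of $t_j$ follows that of $t$, stays
for a while near the orbit of $Q$, and then follows the orbit of $y$. So it does
not return to $B$ when $j$ is large. Choose $\varphi_j$ supported in $B$ and
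converging to the identity, with $\varphi_j(t)=t_j$ and
$d\varphi_j(T_tW^u(Q))=\Pi_j$. For $\varphi_j\circ g$, the point $t_j$ is a
contact with direction $\ell_j\subset E_{u+1}(t_j)$.

Fix a large $j$. The contacts near $t_j$, on the pieces of the two manifolds
through it, form a $C^1$-arc $\gamma$, and $\xi(\gamma')$ vanishes at $t_j$. Take
two distinct points $y^+$ and $y^-$ of $\gamma$ very close to $t_j$. Their
directions are almost contained in $E_{u+1}$. Make a small local perturbation at
each of $y^\pm$, fixing that point and preserving the tangent space of $W^s(R)$
there, which turns $\gamma'$ to the side $\pm\xi>0$. The arc persists by
transversality and still passes through $y^+$ and $y^-$. It is now a fold.
\end{proof}

\subsection{Proof of Proposition \ref{construct}}

\begin{proof}[Proof of Proposition \ref{construct}]
If $b\leq2$, choose $R$ by ($G$4). If $b\geq3$, choose $R$ by Lemma
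\ref{saddles} and pass to an open set on which ($C$5) holds. In both cases
($C$1) holds by ($G$2). Lemma \ref{star} gives a smaller open set on which
($C$2) holds. Lemma \ref{contact} then gives ($C$3), and Lemma \ref{fold} gives
($C$4) when $b\geq2$. These last two conditions are open, so we end with a
non-empty open set having all the required properties.
\end{proof}

\end{document}
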